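\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\varepsilon}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tth}{\tilde{\theta}}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\Ric}{{\bf Ric}}
\newcommand{\tRic}{\widetilde{\bf Ric}}
\newcommand{\Lie}{{\cal L}_X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\bf On the Projective Rigidity of\\ Einstein Finsler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that two complete Einstein Finsler metrics with the same oriented geodesics either have the same spray or both have constant positive flag curvature. This settles the case of positive Einstein constant, where Z. Shen had determined the ratio of the two metrics along each geodesic. Neither metric is assumed to be reversible, and no condition is placed on the non-Riemannian curvatures.
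\end{abstract}

\section{Introduction}

Two Finsler metrics on a manifold are {\it pointwise projectively related} if their oriented geodesics agree up to parametrization. If the geodesics of constant speed agree, that is, if the sprays are equal, the metrics are {\it affinely equivalent}. A Finsler metric $F$ is {\it Einstein} if $\Ric=(n-1)\lambda F^2$ for a constant $\lambda$, which we may scale to $-1$, $0$ or $1$. Throughout, manifolds are connected and of dimension $n\geq 2$. Metrics are smooth and strongly convex, and need not be reversible.

The question whether an Einstein metric is determined by its geodesics goes back to H. Weyl. Beltrami's examples on the sphere show that there are exceptions. Kiosak and Matveev \cite{KM} proved that for complete Riemannian metrics in dimension $n\geq 3$, all exceptions to affine equivalence have constant positive curvature. They reduce the problem to a linear system of finite type on the manifold and apply the theorem of Gallot \cite{Ga} and Tanno \cite{Ta}.

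For Finsler metrics the unknown is a function on the sphere bundle, and this reduction is not available. Z. Shen \cite{Sh1} showed that the ratio of two pointwise projectively related Einstein metrics $F$ and $\tF$ satisfies an ordinary differential equation along every geodesic. On a closed manifold he deduced that the Einstein constants have the same sign, that $F=\tF$ if $\lambda=\tl=-1$, and that $\tF/F$ is constant along geodesics if $\lambda=\tl=0$. See \cite{SB} for another proof in the negative case, and \cite{CS} for a comparison theorem. When $\lambda=\tl=1$, Shen's theorem says that $F/\tF$ is a trigonometric polynomial along each geodesic. It does not say which metrics occur in such a pair. Non-Riemannian pairs do exist: Bryant \cite{Br1}\cite{Br2} attached to each quadric in ${\mathbb C}{\rm P}^n$ without real points a metric of constant flag curvature $1$ on ${\rm S}^n$ whose geodesics are the great circles.

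Our main theorem shows that constant curvature is the only source of exceptions.

\begin{thm}\label{thm1.1}
Let $F$ and $\tF$ be pointwise projectively related complete Einstein metrics on an $n$-manifold $M$, with Einstein constants $\lambda,\tl\in\{-1,0,1\}$. Then $\lambda=\tl$, and the following hold.

(i) If $\lambda=1$, then either $\tF=F$, or both $F$ and $\tF$ have constant flag curvature $1$.

(ii) If $\lambda=0$, then $F$ and $\tF$ are affinely equivalent.

(iii) If $\lambda=-1$, then $\tF=F$.
\end{thm}

Part (i) is the new assertion. The rest is due to Shen, and we include the short argument. When $\lambda=1$, the manifold is closed by the Bonnet--Myers theorem, so the completeness of $\tF$ is automatic.

The examples in \S 8 show that Theorem \ref{thm1.1} is sharp. One cannot drop completeness, and one cannot drop the Einstein condition on $\tF$, although the latter is redundant for Riemannian metrics \cite{KM}. Nor can one replace constant curvature in (i) by projective equivalence to the round sphere. We do not classify all pairs of constant curvature, but the pairs with a reversible member can be listed.

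\begin{cor}\label{cor1.1}
Let $F\neq\tF$ be pointwise projectively related Einstein metrics on a closed manifold with $\lambda=\tl=1$. If $F$ is reversible, then the universal cover of $(M,F)$ is the round sphere, and the lift of $\tF$ is one of Bryant's metrics.
\end{cor}

The main step towards Theorem \ref{thm1.1} does not use the Einstein condition on either metric separately.

\begin{thm}\label{thm1.2}
Let $F$ be a complete Finsler metric on $M$, and let $\tF$ be pointwise projectively related to $F$ with
\be
\tRic-(n-1)\tF^2=\Ric-(n-1)F^2.\label{hyp}
\ee
If $\tF\neq F$, then there is a diffeomorphism $\psi$ of $M$, isometric for both metrics, such that
\[ c(\pi)=\psi(c(0)) \]
for every unit speed geodesic $c$ of $F$.
\end{thm}

Thus all geodesics leaving a point meet again at distance $\pi$. Theorem \ref{thm1.1}(i) also gives the rigidity in the following comparison, where ${\rm vol}$ is the Holmes--Thompson volume.

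\begin{thm}\label{thm1.3}
Let $F$ and $\tF$ be pointwise projectively related metrics on a closed $n$-manifold with
\[ \Ric\geq (n-1)F^2,\qquad \tRic\leq (n-1)\tF^2.\]
Then ${\rm vol}(F)\leq{\rm vol}(\tF)$. Equality holds if and only if both metrics are Einstein with constant $1$. In that case $\tF=F$ or both have constant flag curvature $1$.
\end{thm}

The proof of Theorem \ref{thm1.1}(i) runs as follows. By Shen's equation, the time $\pi$ map of the geodesic flow preserves the Hilbert forms of both metrics (\S 3). The two metrics cannot agree on an open set of vectors unless they are equal (\S 4). These facts force the time $\pi$ map to send tangent spheres to tangent spheres (\S 5). Along a geodesic on which $\tF/F$ oscillates most, all flag curvatures are at least $1$ (\S 6), and hence equal to $1$. The Morse index then carries this to every geodesic (\S 7).

\section{Preliminaries}

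We refer to \cite{BCS}\cite{Sh2} for the standard facts recalled here. Let $\Sigma=\{F=1\}\subset TM$, with projection $\varpi:\Sigma\to M$. Let $X$ be the geodesic vector field on $\Sigma$ and $\phi_t$ its flow. Complete means that $\phi_t$ is defined for all $t\in{\mathbb R}$. The Hilbert form $\theta=F_{y^i}dx^i$ is a contact form on $\Sigma$ with
\[ \theta(X)=1,\qquad \iota_Xd\theta=0.\]

For $y\in\Sigma$ over $x$, let $N_y\subset T_xM$ be the $g_y$-orthogonal complement of $y$, with the inner product $\la\ ,\ \ra=g_y$. Every vector in $\ker\theta_y$ is uniquely a sum $u^H+w^V$ of a horizontal and a vertical lift, with $u,w\in N_y$. A prime denotes the derivative along $X$. On sections of $N$ it is the covariant derivative along geodesics, which preserves $\la\ ,\ \ra$. We have
\be
d\phi_t(u^H+w^V)=J(t)^H+J'(t)^V,\label{flow}
\ee
where $J''+RJ=0$, $J(0)=u$, $J'(0)=w$. Here $R$ is the Riemann curvature, a symmetric endomorphism of $N$ with trace $\Ric$. All Jacobi fields below take values in $N$. The metric has constant flag curvature $1$ if and only if $R=I$.

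For a function $\varphi$ on $\Sigma$ define $\nabla^H\varphi,\nabla^V\varphi\in N$ by
\[ d\varphi(u^H+w^V)=\la\nabla^H\varphi,u\ra+\la\nabla^V\varphi,w\ra.\]
Evaluating $d\varphi$ on (\ref{flow}) and differentiating in $t$ gives
\be
\nabla^V(\varphi')=(\nabla^V\varphi)'+\nabla^H\varphi.\label{comm}
\ee

Now let $\tF$ be pointwise projectively related to $F$. On $\Sigma$ put
\[ f=\tF|_\Sigma,\qquad \rho=1/f,\qquad \tth=\tF_{y^i}dx^i.\]
We regard $\theta_y$ and $\tth_y$ also as covectors at $\varpi(y)$. Observe that
\[ \tth(X)=f,\qquad \tth(u^H+w^V)=\la\nabla^Vf,u\ra.\]
The geodesics of $F$ satisfy the Euler--Lagrange equations of $\tF$. This means that $\iota_Xd\tth=0$, and hence
\be
\Lie\tth=df.\label{Lie}
\ee
Define a positive definite symmetric endomorphism $L$ of $N$ by
\[ \la Lu,w\ra=\tF_{y^iy^j}u^iw^j.\]
The next lemma is known. The first assertion is a form of Rapcs\'{a}k's equation, and the second underlies the first integrals in \cite{Bu}.

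\begin{lem}\label{lem2.1}
We have
\be
2\nabla^Hf=2(\nabla^Vf)'=\nabla^V(f').\label{Rap}
\ee
Moreover $L'=0$, $LR=RL$, and
\be
d\tth(u_1^H+w_1^V,\,u_2^H+w_2^V)=\la Lw_1,u_2\ra-\la Lw_2,u_1\ra.\label{dth}
\ee
\end{lem}
{\it Proof}: Evaluating (\ref{Lie}) on (\ref{flow}) gives $(\nabla^Vf)'=\nabla^Hf$. With (\ref{comm}) this proves (\ref{Rap}).

By the definition of $\tth$, formula (\ref{dth}) holds up to a term $\la\Theta u_1,u_2\ra$ with $\Theta$ skew-symmetric. Since the flow preserves $d\tth$, the quantity
\[ \la LJ_1',J_2\ra-\la LJ_2',J_1\ra+\la\Theta J_1,J_2\ra \]
is constant for any two Jacobi fields. Differentiate it at a time when $J_1=0$ and $J_2'=0$. This gives $L'+\Theta=0$, so $L'=0$ and $\Theta=0$ by symmetry. The derivative now reduces to $\la(RL-LR)J_1,J_2\ra$, which must vanish. \qed

\bigskip
Taking $\tF=F$ in (\ref{dth}) gives the same formula for $d\theta$, with $L=I$.

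\section{The Equation along Geodesics}

The spray coefficients are related by $\tilde G^i=G^i+Py^i$, and on $\Sigma$
\[ P=\frac{f'}{2f},\qquad \tRic=\Ric+(n-1)(P^2-P').\]
See \cite[\S 2]{Sh1}. Define functions $\lambda$, $\tl$ on $\Sigma$ by $\Ric=(n-1)\lambda F^2$ and $\tRic=(n-1)\tl\tF^2$. Substituting $P=-\rho'/(2\rho)$, we obtain Shen's equation in the two equivalent forms
\be
2\rho\rho''-\rho'^2+4\lambda\rho^2=4\tl,\qquad s''+\lambda s=\tl s^{-3}\quad (s=\sqrt{\rho}).\label{Shen}
\ee

From here to the end of \S 6 we assume that $F$ is complete and that (\ref{hyp}) holds. By (\ref{Shen}), condition (\ref{hyp}) is equivalent to
\be
2\rho\rho''-\rho'^2+4\rho^2=4.\label{ode}
\ee
Differentiation gives $\rho'''+4\rho'=0$. Introduce the smooth complex function
\[ z=-\tfrac14\rho''-\tfrac{i}{2}\rho' \]
on $\Sigma$. Then (\ref{ode}) yields
\be
z'=2iz,\qquad \rho=\sqrt{1+|z|^2}+\re z.\label{z}
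\ee
In particular $|z|$ is constant along the flow, and $\tF=F$ if and only if $z\equiv0$.

\begin{lem}\label{lem3.1}
(i) The map $\Phi=\phi_\pi$ satisfies $\Phi^*\theta=\theta$ and $\Phi^*\tth=\tth$.

(ii) The $1$-form $\eta=\rho\tth-\theta$ satisfies $\Lie^3\eta+4\Lie\eta=0$.
\end{lem}
{\it Proof}: By (\ref{z}),
\be
\int_0^\pi f\circ\phi_t\,dt=\int_0^\pi\frac{dt}{\sqrt{1+|z|^2}+|z|\cos 2t}=\pi.\label{length}
\ee
So (\ref{Lie}) gives $\Phi^*\tth-\tth=d\int_0^\pi f\circ\phi_t\,dt=0$. Since $\Lie\theta=0$, this proves (i). Next, from $\Lie\tth=-d\rho/\rho^2$ we get
\[ \Lie\eta=\rho'\tth-\frac{d\rho}{\rho},\qquad \Lie^2\eta=\rho''\tth-\frac{d\rho'}{\rho},\]
and then
\[ \Lie^3\eta+4\Lie\eta=(\rho'''+4\rho')\tth-\frac{1}{2\rho^2}\,d\big(2\rho\rho''-\rho'^2+4\rho^2\big)=0.\]
\qed

\section{Unique Continuation}

We shall use Aronszajn's theorem \cite{Ar} in the following form. Let $Q$ be a second order elliptic operator with smooth real coefficients on a connected open subset of a Euclidean space. Suppose that a smooth function $z=z_1+iz_2$ satisfies
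\be
|Qz_1|+|Qz_2|\leq {\rm const}\cdot(|z|+|dz|)\label{Aron}
\ee
and vanishes on a non-empty open set. Then $z\equiv0$.

We obtain such an operator by averaging (\ref{Rap}) over a geodesic segment of length $\pi$.

\begin{prop}\label{prop4.1}
If $z$ vanishes on a non-empty open subset of $\Sigma$, then $\tF=F$.
\end{prop}
{\it Proof}: Let ${\cal Z}$ be the interior of the zero set of $z$. It is invariant under the flow. Since $\Sigma$ is connected, it suffices to show that any point $y_0$ in the closure of ${\cal Z}$ lies in ${\cal Z}$. Note that $z=0$ along the orbit of $y_0$.

By (\ref{z}) we have $f=G_1(z)$ and $f'=G_2(z)$, where $G_1$, $G_2$ are smooth real functions on ${\mathbb C}$ with
\[ G_1(z)=1-\re z+O(|z|^2),\qquad G_2(z)=2\,\im z+O(|z|^2).\]
So (\ref{Rap}) says that for every $e\in N$,
\be
-(dG_1)_z(e^Hz)+\tfrac12(dG_2)_z(e^Vz)=0.\label{first}
\ee
We view (\ref{first}) as a real linear equation for $z$ with smooth coefficients. At points where $z=0$ its left side is $\re[(e^H-ie^V)z]$.

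Take a small hypersurface $T\subset\Sigma$ through $y_0$, transverse to $X$ and tangent to $\ker\theta$ at $y_0$. Choose an orthonormal frame $e_1,\dots,e_{n-1}$ of $N$ over $T$ and extend it by parallel translation to $\phi_t(y)$, for $y\in T$ and $0\leq t\leq\pi$. There are smooth vector fields $H_j(t)$, $V_j(t)$ on $T$ such that
\[ e_j^H=d\phi_t(H_j(t)),\qquad e_j^V=d\phi_t(V_j(t))\qquad \mbox{modulo } X.\]
Write $z|_T=z_1+iz_2$, and recall that $z\circ\phi_t=e^{2it}z$ and $Xz=2iz$. Then (\ref{first}), taken at $\phi_t(y)$ with $e=e_j$, becomes an equation on $T$,
\be
A_j(t)z_1+B_j(t)z_2=a_j(t)z_1+b_j(t)z_2.\label{AB}
\ee
Here $A_j$, $B_j$ are real vector fields and $a_j$, $b_j$ are real functions, all smooth on $[0,\pi]\times T$. At $y_0$ we have, for all $t$,
\be
A_j-iB_j=e^{2it}(H_j-iV_j).\label{ABy0}
\ee

Let a dot denote $\partial/\partial t$. Apply $\dot B_j$ to (\ref{AB}), apply $B_j$ to the $t$-derivative of (\ref{AB}), and subtract. The second derivatives of $z_2$ cancel. The same operation with $\dot A_j$ and $A_j$ removes the second derivatives of $z_1$. It follows that
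\[ (B_j\dot A_j-A_j\dot B_j)z_1\qquad{\rm and}\qquad (B_j\dot A_j-A_j\dot B_j)z_2 \]
are linear combinations of $z_1$, $z_2$ and their first derivatives, with smooth coefficients. Hence (\ref{Aron}) holds near $y_0$ for the operator
\[ Q=\sum_j\int_0^\pi\sin^2t\;(B_j\dot A_j-A_j\dot B_j)\,dt.\]

We claim that $Q$ is elliptic at $y_0$. Let $\zeta\neq0$ be a covector on $T_{y_0}T=\ker\theta_{y_0}$. The Wronskian of two Jacobi fields is constant. So by (\ref{flow}) there is a Jacobi field $J=\sum J_je_j\neq0$ with
\[ \zeta(V_j(t))=J_j(t),\qquad \zeta(H_j(t))=-J_j'(t).\]
By (\ref{ABy0}), the function $Z_j=\zeta(A_j)-i\zeta(B_j)$ equals $-e^{2it}(J_j'+iJ_j)$. The symbol of $B_j\dot A_j-A_j\dot B_j$ at $\zeta$ is therefore
\[ \im(\bar Z_j\dot Z_j)=3J_j'^2+2J_j^2-J_jJ_j''.\]
Integrating by parts twice, we find that the symbol of $Q$ at $\zeta$ is
\begin{eqnarray*}
&&\int_0^\pi\Big(4\sin^2t\,|J'|^2+2\sin^2t\,|J|^2+2\sin t\cos t\,\la J,J'\ra\Big)dt\\
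&&\qquad=\int_0^\pi\Big(|2\sin t\,J'+\cos t\,J|^2+\sin^2t\,|J|^2\Big)dt>0.
\end{eqnarray*}
This proves the claim.

Shrink $T$ to a connected neighborhood of $y_0$ on which $Q$ is elliptic and (\ref{Aron}) holds. It meets ${\cal Z}$, because ${\cal Z}$ is flow invariant and accumulates at $y_0$. By Aronszajn's theorem $z|_T=0$. Thus $y_0\in{\cal Z}$. \qed

\section{The Time $\pi$ Map}

Put $h=\varpi\circ\Phi:\Sigma\to M$. Let $k(y)$ be the rank of $dh$ on the vertical space at $y$, and let $k_0$ be the maximum of $k$. Our aim is to show that $k_0=0$ when $\tF\neq F$.

The map $y\mapsto\theta_y$ identifies $\Sigma$ with the unit cosphere bundle of $F$. Extend $\Phi$ to a positively homogeneous diffeomorphism $(x,p)\mapsto(\hat x,\hat p)$ of $T^*M-\{0\}$, and write $\hat x=\hat h(x,p)$. Since $\Phi^*\theta=\theta$, the canonical $1$-form of $T^*(M\times M)$ vanishes on the graph
\[ \Gamma=\{(x,\hat x;-p,\hat p)\}.\]
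This is a $2n$-dimensional submanifold, closed in the open set $\{p\neq0\}$. The projection $\Pi:\Gamma\to M\times M$ has rank $n+k(y)$ at the point
\[ e(y)=(\varpi(y),h(y);-\theta_y,\theta_{\Phi(y)})\]
and at its positive multiples.

For a submanifold $S\subset M\times M$ let $S^\perp$ denote its conormal bundle, which has dimension $2n$. Suppose that $\Pi$ has its maximal rank $n+k_0$ at $e\in\Gamma$. Then the rank is constant near $e$, so $\Pi$ submerses a neighborhood $U$ of $e$ onto an embedded submanifold $S$ of dimension $n+k_0$. The vanishing of the canonical form gives $U\subset S^\perp$. By dimension, $U$ is open in $S^\perp$.

The following lemma is modelled on the classical proof that the leaves of a nullity foliation are complete; compare \cite{CL}.

\begin{lem}\label{lem5.1}
Let $e$ and $S$ be as above and $m=\Pi(e)$. Then $\Gamma$ contains the connected component of $e$ in $S_m^\perp\cap\{p\neq0\}$.
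\end{lem}
{\it Proof}: Let ${\cal A}$ be the set of points of $S_m^\perp\cap\{p\neq0\}$ that have a neighborhood in $S^\perp$ contained in $\Gamma$. It is open and contains $e$. We show that it is closed in $S_m^\perp\cap\{p\neq0\}$.

Let $e_j\in{\cal A}$ converge to a point $e_\infty$ with $p\neq0$. Then $e_\infty\in\Gamma$. The submanifolds $\Gamma$ and $S^\perp$ coincide near each $e_j$, so they have the same tangent space at $e_\infty$. Hence $\Pi$ has the maximal rank $n+k_0$ at $e_\infty$. Thus a neighborhood of $e_\infty$ in $\Gamma$ is open in $S_1^\perp$ for some embedded submanifold $S_1$ through $m$.

For large $j$, a small neighborhood of $e_j$ in $\Gamma$ is open both in $S^\perp$ and in $S_1^\perp$. Its image under $\Pi$ is a neighborhood of $m$ both in $S$ and in $S_1$. So $S$ and $S_1$ coincide near $m$, and $e_\infty\in{\cal A}$. \qed

\begin{prop}\label{prop5.1}
If $\tF\neq F$, then $k_0=0$.
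\end{prop}
{\it Proof}: Let ${\cal O}$ be the non-empty open set where $k=k_0$. Let ${\cal O}_1\subset{\cal O}$ be the open subset where $\theta_y$ and $\tth_y$ are linearly independent.

Suppose that ${\cal O}_1$ is empty. Then $\tth=f\theta$ on ${\cal O}$, and (\ref{Lie}) gives $df=f'\theta$. Taking the exterior derivative and multiplying by $\theta$, we get $f'\,\theta\wedge d\theta=0$. So $f'=0$ on ${\cal O}$, and hence $z=0$ on ${\cal O}$. By Proposition \ref{prop4.1} this is impossible.

Take $y\in{\cal O}_1$, and let $S$ and $m$ be associated with $e(y)$. The identity $\Phi^*\tth=\tth$ says that $(-\tth_y,\tth_{\Phi(y)})$ annihilates the image of $d\Pi$ at $e(y)$. So $S_m^\perp$ contains the plane spanned by
\[ (-\theta_y,\theta_{\Phi(y)})\qquad{\rm and}\qquad(-\tth_y,\tth_{\Phi(y)}).\]
With the origin removed, this plane is connected and lies in $\{p\neq0\}$. By Lemma \ref{lem5.1} it lies in $\Gamma$. In particular,
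\be
\hat h(\tth_y-\kappa\theta_y)=h(y)\qquad\mbox{for all } y\in{\cal O}_1,\ \kappa\in{\mathbb R}.\label{key}
\ee

Now fix $y\in{\cal O}_1$, and let $w\in N_y$ be an eigenvector of $L$ with eigenvalue $\kappa$. The derivative of the covector $\tth_y-\kappa\theta_y$ in the direction $w^V$ is
\[ (\tF_{y^iy^j}-\kappa F_{y^iy^j})\,w^i\,dx^j.\]
This vanishes on $N_y$ by the choice of $w$, and on $y$ by homogeneity. Differentiating (\ref{key}) with $\kappa$ held fixed, we obtain $dh(w^V)=0$. Since $L$ is symmetric, its eigenvectors span $N_y$. Therefore $k_0=k(y)=0$. \qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm1.2}}: By Proposition \ref{prop5.1}, the diffeomorphism $\Phi$ preserves the vertical distribution. The fibers of $\Sigma$ are connected, so $\Phi$ covers a diffeomorphism $\psi$ of $M$. By Lemma \ref{lem3.1}(i), $\psi^*\theta_{\Phi(y)}=\theta_y$ and $\psi^*\tth_{\Phi(y)}=\tth_y$. Thus $\psi$ preserves the unit cosphere bundles of $F$ and $\tF$, and is an isometry of both. \qed

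\section{An Extremal Geodesic}

In this section $M$ is closed and $\tF\neq F$. Let $y_0$ be a maximum point of $|z|$. Then $|z|$ is positive and maximal along the whole orbit $\gamma(t)=\phi_t(y_0)$. We put
\[ W=R-I.\]

\begin{lem}\label{lem6.1}
Along $\gamma$ we have $\nabla^Vf=0$. Hence $\eta=\rho\tth-\theta$ vanishes at every point of $\gamma$.
\end{lem}
{\it Proof}: Let $\omega$ be a local branch of $\arg z$, so that $\omega'=2$. By (\ref{z}), $f$ is a function of $|z|$ and $\omega$. Since $d|z|=0$ along $\gamma$, we have there
\[ df=\tfrac12f'\,d\omega,\qquad d(f')=\tfrac12f''\,d\omega.\]
The field $Y=\nabla^V\omega$ does not depend on the branch, and (\ref{Rap}) becomes $2f'Y'+f''Y=0$. So $f'|Y|^2$ is constant along $\gamma$. The constant is zero, because $f$ is periodic and $f'$ has a zero. Thus $\nabla^Vf=\frac12f'Y=0$. Finally, $\eta(X)=0$ and $\eta(u^H+w^V)=\rho\la\nabla^Vf,u\ra$. \qed

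\begin{prop}\label{prop6.1}
Along $\gamma$ we have $W\geq0$. That is, every flag with pole $\gamma(t)$ has curvature at least $1$.
\end{prop}
{\it Proof}: At a zero of $\eta$, the derivative of $\eta$ is a well-defined bilinear form $D\eta$. Here $D\eta(\xi_1,\xi_2)$ is the derivative in the direction $\xi_1$ of the function $\eta(\xi_2)$, for any extension of $\xi_2$. We have
\[ d\eta(\xi_1,\xi_2)=D\eta(\xi_1,\xi_2)-D\eta(\xi_2,\xi_1).\]
Since $\eta$ vanishes on all vertical vectors of $\Sigma$, there are endomorphisms $A(t)$, $B(t)$ of $N$ along $\gamma$ with
\[ D\eta(u_1^H+w_1^V,\,u_2^H+w_2^V)=\la Aw_1+Bu_1,u_2\ra.\]
Along $\gamma$ the form $\tth$ vanishes on $\ker\theta$, so $d\eta=\rho\,d\tth-d\theta$ on $\ker\theta$. Comparing with (\ref{dth}), we see that $A=\rho L-I$ and that $B$ is symmetric.

Trivialize $N$ along $\gamma$ by parallel translation. By Lemma \ref{lem2.1}, $L$ is constant and commutes with $W$. So it suffices to prove $W\geq0$ on an eigenspace $E$ of $L$, with eigenvalue $\kappa>0$. On $E$ the map $A$ is multiplication by
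\[ \alpha=\kappa\rho-1,\]
a non-constant trigonometric polynomial. From now on $W$ denotes the restriction of $W$ to $E$, and $B$ the restriction of $B$ to $E$ followed by the orthogonal projection onto $E$.

Let $J$, $K$ be Jacobi fields with values in $E$, and put $\nu=\alpha J'+BJ$. By Lemma \ref{lem3.1}(ii), $\phi_t^*\eta$ is a combination of three fixed forms with coefficients $1$, $\cos2t$, $\sin2t$. By (\ref{flow}), $\la\nu,K\ra$ is the value of $D(\phi_t^*\eta)$ on two fixed vectors at $y_0$. Hence
\begin{eqnarray*}
0&=&\la\nu,K\ra'''+4\la\nu,K\ra'\\
&=&\la\nu'''+\nu'-W'\nu-3W\nu',K\ra+\la3\nu''+3\nu-W\nu,K'\ra.
\end{eqnarray*}
At any given time $K$ and $K'$ are arbitrary in $E$, so both coefficients vanish. Eliminating $\nu'''$, we obtain
\be
3(\nu''+\nu)=W\nu,\qquad W'\nu+4W\nu'=0.\label{nu}
\ee
Given a time $t$ and $w\in E$, choose $J$ with $J(t)=0$ and $J'(t)=w$. At that time
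\[ \nu=\alpha w,\qquad \nu'=(\alpha'+B)w,\qquad \nu''+\nu=(\alpha''+2B'-\alpha W)w.\]
In terms of the symmetric endomorphisms $C=B+\frac12\alpha'$ and $Z=\alpha^2W$, equations (\ref{nu}) therefore give
\be
\alpha C'=\tfrac23Z,\qquad \alpha Z'=-4ZC.\label{CZ}
\ee

Consider a maximal interval on which $\alpha\neq0$, and use $\tau=\int dt/\alpha$ as the variable on it. The function $\alpha$ is bounded and Lipschitz, and it vanishes at any finite endpoint. So $\tau$ ranges over all of ${\mathbb R}$.

The second equation in (\ref{CZ}) shows that $ZC$ is symmetric, so $Z$ and $C$ commute. It follows from (\ref{CZ}) that $C_0=Z+3C^2$ is constant on the interval, and $C_0$ commutes with $C$. On the eigenspace of $C_0$ with eigenvalue $\mu$,
\[ \frac{dC}{d\tau}=\frac23(\mu-3C^2).\]
By uniqueness of solutions, $C$ stays diagonal in a fixed basis of this eigenspace. Each diagonal entry $c$ solves $dc/d\tau=\frac23(\mu-3c^2)$ on all of ${\mathbb R}$. A solution for which $\mu-3c^2<0$ at some time blows up at a finite time, either forwards or backwards. Hence $Z=C_0-3C^2\geq0$.

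We have shown that $W\geq0$ wherever $\alpha\neq0$. The zeros of $\alpha$ are isolated, so $W\geq0$ everywhere along $\gamma$. \qed

\section{Einstein Metrics}

\noindent{\it Proof of Theorem \ref{thm1.1}}: We first recall the argument of \cite{Sh1} for the signs and for (ii), (iii). If $\lambda=1$ and $\tl\leq0$, then (\ref{Shen}) gives a positive function on ${\mathbb R}$ with $s''+s\leq0$. This contradicts Sturm's comparison theorem. By symmetry, $\lambda=1$ if and only if $\tl=1$.

Let $\lambda\in\{0,-1\}$. Differentiating (\ref{Shen}) gives $\rho'''+4\lambda\rho'=0$. So along a geodesic the positive function $\rho$ is a polynomial of degree at most two, or a combination of $1$, $e^{2t}$, $e^{-2t}$. Since $\tF$ is complete, $\int dt/\rho$ diverges at both ends. This forces $\rho$ to be constant along the geodesic. Then $P=0$ and $\tl=\lambda\rho^2$, which proves $\tl=\lambda$, (ii) and (iii).

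Now let $\lambda=\tl=1$ and $\tF\neq F$. Then $M$ is closed and (\ref{hyp}) holds. Along the orbit of the point $y_0$ of \S 6 we have $W\geq0$ and ${\rm trace}\,W=0$. Hence $R=I$ along this orbit.

For $y\in\Sigma$ consider the index form
\[ {\cal I}_y(J)=\int_0^\pi\big(|J'|^2-\la RJ,J\ra\big)dt \]
on sections of $N$ along $\phi_t(y)$ that vanish at $0$ and $\pi$. By Theorem \ref{thm1.2}, every Jacobi field that vanishes at $0$ also vanishes at $\pi$. So the nullity of ${\cal I}_y$ is $n-1$ for all $y$. The Dirichlet eigenvalues of $-d^2/dt^2-R$ depend continuously on $y$. As in the theory of manifolds all of whose geodesics are closed \cite{Be}, it follows that the index of ${\cal I}_y$ is constant on the connected manifold $\Sigma$. At $y_0$ the index is zero. Thus ${\cal I}_y\geq0$ for every $y$.

Let $e_1,\dots,e_{n-1}$ be a parallel orthonormal frame of $N$ along $\phi_t(y)$. Since ${\rm trace}\,R=n-1$,
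\[ \sum_j{\cal I}_y(\sin t\;e_j)=(n-1)\int_0^\pi(\cos^2t-\sin^2t)\,dt=0.\]
So each $\sin t\;e_j$ is in the null space of ${\cal I}_y$ and is a Jacobi field. This means that $Re_j=e_j$ on $[0,\pi]$. As $y$ is arbitrary, $F$ has constant flag curvature $1$. Exchanging the roles of the two metrics, we get the same for $\tF$. \qed

\bigskip
\noindent{\it Proof of Corollary \ref{cor1.1}}: By Theorem \ref{thm1.1}, both metrics have constant flag curvature $1$. A reversible metric of constant positive flag curvature on a closed manifold is Riemannian, by a theorem of Kim and Min \cite{KiMi}. So we may pass to the universal cover and assume that $(M,F)$ is the round sphere. The map $\psi$ in Theorem \ref{thm1.2} is then the antipodal map, and it is an isometry of $\tF$. Thus $\tF$ descends to a metric of constant flag curvature $1$ on ${\mathbb R}{\rm P}^n$ whose geodesics are the lines. By \cite{Br2}, these are exactly the metrics attached to the quadrics in ${\mathbb C}{\rm P}^n$ without real points. \qed

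\bigskip
\noindent{\it Proof of Theorem \ref{thm1.3}}: Here $\lambda\geq1\geq\tl$ are functions on $\Sigma$. Put $\sigma(t)=\int_0^tf\circ\phi_r\,dr$. By (\ref{Shen}), along each geodesic the function $q=s\sin\sigma$ satisfies
\[ q''+\big(\lambda+(1-\tl)f^2\big)q=0,\qquad q(0)=0.\]
The coefficient of $q$ is at least $1$. By Sturm's theorem $\sigma(\pi)\geq\pi$, with equality only if $\lambda=\tl=1$ on the segment $[0,\pi]$.

For $0\leq j\leq n-1$ put
\[ \Omega_j=\theta\wedge(d\tth)^j\wedge(d\theta)^{n-1-j}.\]
These forms are flow invariant. By (\ref{dth}) they are positive multiples of $\Omega_0$, which we use to orient $\Sigma$. Let $m_j=\int_\Sigma\Omega_j$ and $m_n=\int_\Sigma\tth\wedge(d\tth)^{n-1}$. Up to a common positive constant, $m_0$ and $m_n$ are the volumes of $F$ and $\tF$. Both $d\theta$ and $d\tth$ have $X$ in their kernel, so
\[ \tth\wedge(d\tth)^j\wedge(d\theta)^{n-1-j}=f\,\Omega_j.\]
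By Stokes' theorem and the invariance of $\Omega_j$,
\[ m_{j+1}=\int_\Sigma f\,\Omega_j=\frac1\pi\int_\Sigma\sigma(\pi)\,\Omega_j\geq m_j.\]
Hence $m_0\leq m_n$. Equality forces $\sigma(\pi)\equiv\pi$, and so $\lambda\equiv\tl\equiv1$. The converse follows from (\ref{length}), and the last assertion from Theorem \ref{thm1.1}(i). \qed

\section{Examples}

The first three examples come from one construction. Let $F$ be a Finsler metric, and let $\ell$ be a non-constant function on $M$ with $\ell''+\ell=0$ along every unit speed geodesic. For $\e>0$ put $\beta=d\ell(y)$, $D=1+\e\ell^2$, and
\be
\tF=\frac{\sqrt{DF^2+\e\beta^2}}{D},\qquad P=-\frac{\e\ell\beta}{D}.\label{partner}
\ee
Then $\tF$ is a Finsler metric. Let a semicolon denote the horizontal derivative for $F$, as in \cite{Sh1}. We have $\beta_{;k}y^k=-\ell F^2$, and $(\beta_{;k})_{y^j}$ is symmetric in $j$ and $k$. So $\beta_{;k}=-\ell FF_{y^k}$. Substitution now gives
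\[ \tF_{;k}=(P\tF)_{y^k},\qquad P^2-P_{;k}y^k=\tF^2-F^2.\]
The first identity implies Rapcs\'{a}k's condition \cite[Lemma 2.1]{Sh1}. So $\tF$ is pointwise projectively related to $F$, with projective factor $P\not\equiv0$. The second identity is (\ref{hyp}).

\begin{ex}{\rm (Katok metrics)
Let $\xi$ be the Killing field on the round sphere ${\rm S}^n\subset{\mathbb R}^{n+1}$ that rotates the $(x^1,x^2)$-plane with angular speed $0<a<1$. Zermelo navigation by $\xi$ gives a metric $F$ of constant flag curvature $1$ \cite{BRS}. Its unit speed geodesics are the curves $\exp(t\xi)\,c(t)$, where $c$ is a unit speed great circle \cite{Ro}. The function $\ell=x^0$ is invariant under $\xi$, so (\ref{partner}) gives a family of metrics $\tF\neq F$ as in Theorem \ref{thm1.1}(i). If $a$ is irrational, some geodesics are not closed. Thus in every dimension there are exceptional pairs that are not projectively equivalent to the round sphere.}
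\end{ex}

\begin{ex}{\rm (Incomplete metrics)
Let $n\geq5$, and let $g_0$ be a Riemannian metric of non-constant curvature on an $(n-1)$-manifold $M_0$ with Ricci tensor $(n-2)g_0$. The metric $dr^2+\sin^2r\,g_0$ on $(0,\pi)\times M_0$ is Einstein with $\lambda=1$, and its curvature is not constant. With $\ell=\cos r$, formula (\ref{partner}) gives a different Einstein metric with the same constant and the same geodesics. So completeness is needed in Theorem \ref{thm1.1}(i). Examples of this kind are due to Mike\v{s} and Formella; see \cite{KM}.}
\end{ex}

\begin{ex}{\rm (Curvature $4$)
Let $F_0$ be the round metric of curvature $1$. Let $\tF_0$ be given by (\ref{partner}) with $F=F_0$, $\ell=x^0$ and $\e=1$. Put
\[ F=\tfrac12F_0,\qquad \tF=\tfrac12\tF_0-\tfrac12\,d(\arctan\ell).\]
Then $\tF$ is a Randers metric, pointwise projectively related to $F$. Along unit speed geodesics of $F$ we have $\ell''+4\ell=0$ and
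\[ \rho=\sqrt{1+\ell^2+\tfrac14\ell'^2}+\tfrac12\ell'.\]
This is (\ref{z}) with $z=\frac12\ell'+i\ell$, so (\ref{hyp}) holds. But $F$ has curvature $4$. Thus the hypotheses of Theorem \ref{thm1.2} do not imply constant curvature $1$, and the inequality in Proposition \ref{prop6.1} can be strict.}
\end{ex}

\begin{ex}{\rm (Exact forms and tori)
Let $F$ be any Einstein metric on a closed manifold, and let $\ell$ be a non-constant function with small differential. Then $F+d\ell$ is pointwise projectively related to $F$. It is not affinely equivalent to $F$, since otherwise the bounded function $\ell$ would be affine along every geodesic. So both metrics must be assumed Einstein in Theorem \ref{thm1.1}. As noted in \cite{Sh1}, translation invariant metrics on a torus all have the same geodesics. So in Theorem \ref{thm1.1}(ii) the two metrics need not be proportional.}
\end{ex}

\bigskip
For Riemannian metrics, completeness is unnecessary in dimensions three and four \cite[Theorem 2]{KM}. Our proof uses it in \S\S 5 and 6, and leaves the following question unanswered.

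\medskip
\noindent
{\bf Open Problem}: Let $n=3$ or $4$. If two Einstein Finsler metrics, not assumed complete, are pointwise projectively related but not affinely equivalent, must they have constant flag curvature?

\end{document}
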